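\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\trop{\operatorname{trop}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A tropical version of the Hilbert--Serre theorem (and a prevariety of fractional dimension)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\sloppy
\maketitle

\begin{abstract}
For a finite system of tropical forms in any number of variables we study the corank of its tropical Macaulay matrix in degree $k$. We show that the corank grows as $k^{\gamma+o(1)}$, where $\gamma$ depends only on the prevariety of the system. If the prevariety is a tropical variety, then $\gamma$ is its dimension, whichever equations define it. For forms in general position the corank is eventually the classical Hilbert polynomial. On the other hand, $\gamma$ need not be an integer: we exhibit a two-dimensional prevariety with $1<\gamma<2$.
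\end{abstract}

{\bf keywords:} tropical Hilbert function, tropical Macaulay matrix, tropical rank, tropical Nullstellensatz

\section*{Introduction}

Our terminology follows \cite{MS}. We put $\TT:=\RR\cup\{\infty\}$.

Let $A_k$ be the set of vectors $\alpha\in\ZZ_{\ge0}^{n+1}$ with coordinate sum $|\alpha|=k$. A {\it tropical form} of degree $d$ is an expression $f=\min_{\beta\in A_d}\{a_\beta+\la\beta,X\ra\}$ with $a_\beta\in\TT$. A finite set $F$ of forms defines the {\it prevariety} $V(F)\subset\TT\PP^n$ of the points at which each of these minima is infinite or attained at least twice. Its dimension is the maximum over all strata of $\TT\PP^n$, including those with infinite coordinates. A function $z:A_k\to\TT$ {\it satisfies} $F$, or is a {\it solution}, if for all $f\in F$ and $\alpha\in A_{k-\deg f}$ the minimum
\begin{equation}\label{row}
\min_\beta\{a_\beta+z(\alpha+\beta)\}
\end{equation}
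is infinite or attained at least twice. Solutions are multidimensional tropical recurrent sequences \cite{G20}, and the expressions (\ref{row}) are the rows of the tropical Macaulay matrix.

Over a field, the dimension of the space of solutions of the Macaulay matrix is the Hilbert function. By the Hilbert--Serre theorem it grows as $k^q$, where $q$ is the dimension of the variety. Elizarov and Grigoriev \cite{EG} defined a tropical Hilbert function as the dimension of the polyhedral complex of solutions of (\ref{row}), and proved that it is eventually quasi-linear for one univariate polynomial with integer coefficients. The growth of that function is not governed by $V(F)$. Their vector $(0,1,0)$ has a single root, but its Hilbert function grows as $k/4$. For the tropical line $\min\{X_0,X_1,X_2\}$, a third of the values of the zero solution can be raised independently, so the growth is quadratic.

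The dimension of a linear subspace is also the least number of coordinates whose vanishing forces a vector of the subspace to vanish. We tropicalize this description instead. Call $Z\subset A_k$ {\it determining} if the only solution equal to $\infty$ on $Z$ is $z\equiv\infty$, and put
$$c_F(k):=\min\{|Z|\ :\ Z\subset A_k \mbox{ is determining}\}.$$
A set is determining iff the remaining columns are tropically independent. Hence, by \cite{IR}, \cite{AGG}, $c_F(k)$ is the number of columns of the Macaulay matrix minus its tropical rank. We call it the {\it tropical corank}.

Our main results are that $c_F$ obeys a Hilbert--Serre theorem in any number of variables (Theorem~\ref{A}), and that the resulting notion of dimension of a prevariety can be fractional (Theorem~\ref{C}).

The closest earlier result is the dual tropical Nullstellensatz of Grigoriev and Podolskii \cite{GP}, see also \cite{ABG}. It concerns the vanishing of the corank, which characterizes empty prevarieties. Tropical ideals have Hilbert polynomials \cite{MR}, but they satisfy a matroid axiom in each degree, which the rows of a Macaulay matrix generally violate. In \cite{G24} another function, which counts monomials independent on a prevariety, is studied in dimension one.

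We do not know whether the exponent of $c_F$ equals the dimension for every balanced polyhedral complex, in particular for every tropical linear space. Nor do we know its exact value in Theorem~\ref{C}.

In section~\ref{one} we show how to transform solutions of one system into solutions of any system with a larger prevariety. In section~\ref{two} we deduce the following.

\begin{theorem}\label{A}
Let $F,G$ be finite sets of forms in $n+1$ variables.

i) If $V(F)\subset V(G)$, then there are constants $C,e$ such that $c_F(k)\le C\,c_G(k-e)$ for all large $k$.

ii) If $V=V(F)\ne\emptyset$, then the limit $\gamma(V):=\lim_{k\to\infty}\log c_F(k)/\log k$ exists and depends only on $V$. Moreover, $c_F(k)\ge\eps k^{\gamma(V)}$ for some $\eps>0$.

iii) We have $c_F(k)=O(k^{\dim V})$. If $V$ contains the tropicalization of a projective variety of dimension $q$ over a valued field, then $\gamma(V)\ge q$. In particular, if $V$ is such a tropicalization, then $c_F(k)=\Theta(k^{\dim V})$.
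\end{theorem}

In section~\ref{three} we compute the corank for forms in general position.

\begin{theorem}\label{B}
Let $F$ consist of $r\le n+1$ forms of degrees $d_1,\dots,d_r$ in general position. Then for $k\ge d_1+\cdots+d_r-n$ the corank $c_F(k)$ is the coefficient at $t^k$ in $\prod_i(1-t^{d_i})/(1-t)^{n+1}$.
\end{theorem}

In sections~\ref{four} and~\ref{five} we prove, respectively, the lower and the upper bound of the last theorem.

\begin{theorem}\label{C}
There is a two-dimensional prevariety $S\subset\TT\PP^8$, the product of two plane polygonal curves, such that $1<\gamma(S)<2$.
\end{theorem}

Thus for no finite system defining $S$ is the corank of the order of a polynomial.

\section{Transforming solutions of the Macaulay matrix}\label{one}

We write $p\oplus q$ and $pq$ for the formal tropical sum and product of forms, $p(w)$ for the value of $p$ at $w$, and $\ell:=\min_iX_i$. If $t$ is a finite term of $f$, then $f_t$ denotes $f$ with $t$ deleted. Multipliers $h$ always have at least one finite term. Let $V^\circ(F)\subset\RR^{n+1}$ be the set of finite vectors representing points of $V(F)$.

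For $z:A_k\to\TT$ define $f*z$ on $A_{k-\deg f}$ by the expression (\ref{row}). Then $(pq)*z=p*(q*z)$, and $z$ satisfies $f$ iff $t*z\ge f_t*z$ for all terms $t$ of $f$. If $z$ satisfies $F$, then so does $p*z$. For forms of equal degree write $p\succeq q$ if $p*z\ge q*z$ for all solutions $z$ of $F$ in all degrees. This relation is transitive and is preserved by multiplication by a form.

The next lemma is a variant of the Nullstellensatz for congruences \cite{BE}, \cite{JM}.

\begin{lemma}\label{positive}
If $\deg p=\deg q$ and $p\ge q$ on $V^\circ(F)$, then $hp\succeq hq$ for some form $h$.
\end{lemma}

{\bf Proof}. First let $p\ge q$ on the whole of $\RR^{n+1}$. By linear programming duality, each term $t$ of $p$ lies on or above a rational convex combination of terms of $q$. So $t^M\ge q^M$ coefficientwise for some $M$. Then $h_tt\ge h_tq$ coefficientwise for $h_t=(t\oplus q)^{M-1}$, and we take $h=\prod_th_t$.

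In general, if $F$ contains a monomial, we take it for $h$. Otherwise put $P=\prod f$ and $Q=\prod f_t$, both products being over all pairs $(f,t)$ with $f\in F$. Then $P\succeq Q$. The piecewise linear function $Q-P$ is nonnegative and vanishes exactly on $V^\circ(F)$. We claim that
$$\min\{q-p,1\}\le M(Q-P)$$
for a large integer $M$. Consider a closed polyhedron on which both $\min\{q-p,1\}$ and $Q-P$ are linear. If it misses $V^\circ(F)$, then $Q-P$ has a positive minimum on it. If it meets $V^\circ(F)$, then the claim follows from Farkas' lemma.

Let $r=q\oplus(1+p)$. We have shown that $pQ^M\ge rP^M$ everywhere. By the first case $h'pQ^M\succeq h'rP^M\succeq h'rQ^M$ for some $h'$. So for $h=h'Q^M$ and any solution $z$,
$$hp*z\ge\min\{hq*z,\ 1+hp*z\}.$$
This implies $hp*z\ge hq*z$. $\Box$

\begin{proposition}\label{transform}
Let $V^\circ(F)\subset V^\circ(G)$. There are a constant $e$ and forms $h_N$, $N\ge1$, with $\deg h_N\le eN$ and the following property. If $h$ is a multiple of $h_N$ and $z$ satisfies $F$ on $A_{Nj+\deg h}$, then the function $\alpha\mapsto(h*z)(N\alpha)/N$ satisfies $G$ on $A_j$.
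\end{proposition}

{\bf Proof}. Lemma~\ref{positive} gives one form $h_0$ such that $h_0t\succeq h_0g_t$ for all $g\in G$ and all terms $t$ of $g$. Iterating, we get $h_0t^N\succeq h_0g_t^N$. Let $g_t^{[N]}$ be the tropical sum of the $N$-th powers of the terms of $g_t$, and let $s$ bound the number of terms of every $g$. By the pigeonhole principle $g_t^Ng_t^{sN}=g_t^{[N]}g_t^{sN}$. Put $h_N=h_0\prod g_t^{sN}$, omitting the $g_t$ with no terms. Then $ht^N\succeq hg_t^{[N]}$. Evaluating this at the points $N\alpha$ proves the proposition. $\Box$

\section{Growth of the tropical corank}\label{two}

Let $F_i$ be the system in $n$ variables obtained by putting $X_i=\infty$, and let $b_F(k):=\max_ic_{F_i}(k)$. Note that the restriction of a solution to a translate $\beta+A_j\subset A_k$ is a solution.

\begin{lemma}\label{basic}
i) $b_F(k)\le c_F(k)$.

ii) $c_F(k)\le C(k/j)^nc_F(j)$ for $1\le j\le k$, where $C$ depends only on $n$.

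iii) Suppose that every solution on $A_k$ which is infinite on $Z$ is infinite on $\beta+A_{k-|\beta|}$. Then $c_F(k)\le|Z|+\sum_{0\le j<|\beta|}b_F(k-j)$.
\end{lemma}

{\bf Proof}. i) A solution of $F_i$ on the facet $\alpha_i=0$, extended by $\infty$, satisfies $F$.

ii) The set $A_k$ is a union of $O((k/j)^n)$ translates of $A_j$.

iii) The set $A_k$ is the union of $e_i+A_{k-1}$ and the facet $\alpha_i=0$, where $e_i$ is the unit vector. If a solution is infinite on the former, then its restriction to the latter satisfies $F_i$. Apply this $|\beta|$ times. $\Box$

\begin{lemma}\label{recursion}
Let $n\ge1$ and $V^\circ(F)\subset V^\circ(G)$. There is $C$ such that for all $N\ge1$ and $k\ge CN$ one can write $k=Nj+m$ with $N\le m\le CN$ and
\begin{equation}\label{rec}
c_F(k)\le c_F(m)\,c_G(j)+\sum_{0\le i<m}b_F(k-i).
\end{equation}
\end{lemma}

{\bf Proof}. Apply Proposition~\ref{transform} with $h=h_N\ell^s$. Here $nN\le s<(n+1)N$ is chosen so that $m=\deg h$ is congruent to $k$ modulo $N$. For each point $\alpha$ of a least determining set for $G$ in $A_j$, take a least determining set for $F$ in $N\alpha+A_m$. Let $Z$ be the union of these sets.

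If $z$ satisfies $F$ and is infinite on $Z$, then the solution of $G$ given by Proposition~\ref{transform} is infinite on a determining set, hence everywhere. So $z$ is infinite on $\beta+NA_j+A_s$ for any exponent $\beta$ of $h_N$. Since $s\ge nN$, we have $NA_j+A_s=A_{Nj+s}$. It remains to use Lemma~\ref{basic}~iii). $\Box$

\begin{lemma}\label{classical}
Let $I\subset K[x_0,\dots,x_n]$ be a homogeneous ideal over a valued field, and let $G$ consist of tropicalizations of forms from $I$. Then $c_G(k)\ge\dim(K[x]/I)_k$. Equality holds if these forms include a Gr\"obner basis for a monomial order.
\end{lemma}

{\bf Proof}. If $|Z|<\dim(K[x]/I)_k$, then a nonzero linear functional on $(K[x]/I)_k$ vanishes on the monomials from $Z$. The valuations of its values on the monomials satisfy $G$, so $Z$ is not determining. For a Gr\"obner basis, the standard monomials form a determining set, by induction along the monomial order. $\Box$ \vspace{2mm}

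{\bf Proof of Theorem~\ref{A}}. We prove i) and ii) by induction on $n$, the case $n=0$ being trivial.

i) Take $N=1$ in (\ref{rec}). Since $V(F_i)\subset V(G_i)$, the inductive hypothesis and Lemma~\ref{basic}~i) bound each summand by a constant times $c_G(k-i)$ with bounded $i$. Lemma~\ref{basic}~ii) allows us to use one shift $e$ for all summands. Taking $G=\{X_0,\dots,X_n\}$, we see in particular that $c_F(k)=0$ for large $k$ when $V(F)=\emptyset$.

ii) A point $w\in V$ gives the solution $\la w,\alpha\ra$, so $c_F(k)\ge1$. Let $\gamma_0$ be the maximum of $0$ and the exponents of the nonempty $V(F_i)$. By induction, $b_F(k)\le k^{\gamma_0+o(1)}$ and $c_F(k)\ge\eps k^{\gamma_0}$. Put $\gamma=\limsup\log c_F(k)/\log k$.

Fix $N\ge2$ and take $G=F$ in (\ref{rec}). By Lemma~\ref{basic}~ii),
$$c_F(k)\le C'c_F(N)\,c_F(j)+k^{\gamma_0+o(1)},\qquad j\le k/N,$$
where $C'$ does not depend on $N$. Iteration yields
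$$\gamma\le\max\{\gamma_0,\ \log(C'c_F(N))/\log N\}.$$
So either $\gamma=\gamma_0$, or $c_F(N)\ge N^\gamma/C'$ for all $N\ge2$. In both cases $c_F(k)\ge\eps k^\gamma$, and the limit exists. It depends only on $V$ by i).

iii) Let $K$ be an algebraically closed field with value group $\RR$. The affine span of a cell of $V$ has rational slope. So it is the tropicalization of a translated subtorus in a torus orbit of $\PP^n_K$. Let $Y$ be the closure of the union of these translates, and let $G$ be the tropicalization of a Gr\"obner basis of its ideal. Then $\dim Y=\dim V$ and $V\subset V(G)$. Now i) and Lemma~\ref{classical} give $c_F(k)=O(k^{\dim V})$.

Next let $\trop(Y)\subset V$ and $\dim Y=q$. The intersection of $Y$ with each torus orbit has a finite tropical basis \cite[\S2.6]{MS}. Multiplying by monomials and lifting to the ideal of $Y$, we obtain forms whose tropicalizations $G$ satisfy $V(G)=\trop(Y)$. By Lemma~\ref{classical} we have $c_G(k)\ge\eps k^q$, and i) gives $\gamma(V)\ge q$. $\Box$

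\section{The Hilbert polynomial for forms in general position}\label{three}

For a form $p$ let $\widehat p$ be the convex function whose graph is the lower convex hull of the points (exponent, coefficient) of $p$. It equals $\infty$ off the Newton polytope. Then $p(w)=\min_\xi\{\la w,\xi\ra+\widehat p(\xi)\}$. The set of minimizers is the {\it $w$-face} of $p$. Under multiplication of forms, epigraphs add and $w$-faces add.

Forms $f_1,\dots,f_r$ are {\it in general position} if each contains the pure powers of all variables, and for every $w$ the dimension of the sum of their $w$-faces is the sum of the dimensions. This holds for generic finite coefficients. The proof below uses the row construction of Canny and Emiris \cite{CE}. For $r=n$ and $r=n+1$ compare \cite{PS} and \cite{ABG}. \vspace{2mm}

{\bf Proof of Theorem~\ref{B}}. Let $n\ge1$. Lift the forms to a valued field. The Hilbert function of the lifts is at least that of a regular sequence, so Lemma~\ref{classical} gives the lower bound.

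For the upper bound choose a generic linear form $g$, so that $f_1,\dots,f_r,g$ are in general position. Choose a generic $\delta\in(0,1)^{n+1}$ with $|\delta|=n$. Put $m=k+n-\sum d_i$ and $P=g^m\prod f_i$. For $\alpha\in A_k$ the point $\alpha+\delta$ lies in the interior of an $n$-dimensional $w$-face of $P$. Let $Z$ consist of those $\alpha$ for which none of the corresponding $w$-faces of the $f_i$ is a point.

We claim that $Z$ is determining. Otherwise take a solution $z\not\equiv\infty$ which is infinite on $Z$, and choose $\alpha$ minimizing $z(\alpha)+\widehat P(\alpha+\delta)$. Then the $w$-face of some $f_i$ is a single exponent $\beta$. Write $P=f_iP'$. The point $\xi=\alpha+\delta-\beta$ is interior to the $w$-face of $P'$; in particular $\alpha-\beta\ge0$. For any other exponent $\beta'$ of $f_i$ we have
$$\widehat P(\xi+\beta)=\widehat{P'}(\xi)+a_\beta,\qquad \widehat P(\xi+\beta')<\widehat{P'}(\xi)+a_{\beta'}.$$
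Indeed, equality for $\beta'$ would mean that for some $w'$ the point $\xi$ lies in the $w'$-face of $P'$ and the term $\beta'$ is minimal at $w'$. The former forces $w'=w$ modulo $(1,\dots,1)$, which contradicts the latter. By the choice of $\alpha$ we get $a_\beta+z(\alpha)<a_{\beta'}+z(\alpha-\beta+\beta')$ for all $\beta'\ne\beta$, so $z$ does not satisfy $f_i$.

To count $Z$, let $\lambda\in\{0,1\}^r$. For each $w$ (modulo $(1,\dots,1)$) giving an $n$-dimensional face of $P$, let $N_w(\lambda)$ be the number of points of $\delta+\ZZ^{n+1}$ in the $w$-face of $g^m\prod f_i^{\lambda_i}$. Then
$$\sum_wN_w(\lambda)=\binom{m+\sum\lambda_id_i}{n}.$$
If the $w$-face of $f_i$ is a point, then $N_w$ does not depend on $\lambda_i$. Otherwise $N_w$ vanishes for $\lambda_i=0$, as the dimension drops. Hence $|Z|=\sum_\lambda(-1)^{r-|\lambda|}\binom{m+\sum\lambda_id_i}{n}$, which is the required coefficient. $\Box$

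\section{The square of an unbalanced curve: a lower bound}\label{four}

From now on indices $i,j$ of coordinates and vertices are taken modulo $3$. In the plane $\RR^3/\RR(1,1,1)$ consider the points
$$v_1=(3,1,0),\qquad v_2=(0,3,1),\qquad v_3=(1,0,3).$$
Let $\Gamma$ be the union of the three sides of the triangle $v_1v_2v_3$ and the three rays $v_i+\RR_{\ge0}e_i$. We also write $\Gamma$ for its preimage in $\RR^3$. The triangle is centered at $0$, and
\begin{equation}\label{balance}
4(v_{i+1}-v_i)+(v_{i-1}-v_i)=-21e_i+(7,7,7).
\end{equation}
So $\Gamma$ can be balanced at each vertex separately. It cannot be balanced globally, since the weights of consecutive sides would have to differ by the factor $4$.

A rational ray is cut out by a binomial and a trinomial, a segment is an intersection of two rays, and unions are cut out by products. So there is a finite system $E$ with $V^\circ(E)=\Gamma$. We remove monomial factors from its forms. Then $V(E)$ has finitely many points with an infinite coordinate.

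Let $F$ be the following system in nine variables $Y_{ij}$. It consists of the binomials $\min\{Y_{ij}+Y_{i'j'},\,Y_{ij'}+Y_{i'j}\}$ for $i\ne i'$, $j\ne j'$, and of the forms of $E$ applied to each row and each column of $Y$. Then $S:=V(F)$ is the Segre image of $V(E)\times V(E)$. The binomials force a solution to depend only on the row sums and column sums of an exponent. So for large $k$, the solutions of $F$ are the functions on $A_k\times A_k$, $A_k\subset\ZZ^3$, which satisfy $E$ in each argument. The part of $S$ with an infinite coordinate has dimension at most one, so Theorem~\ref{A}~iii) gives
\begin{equation}\label{boundary}
b_F(k)=O(k).
\end{equation}

In this section put $h=\ell^2\prod f_t^2$, the product being over $f\in E$ and the terms $t$ of $f$. If $g$ is one of the $f_t$ multiplied by a term, then
\begin{equation}\label{cover}
\widehat{gh}=\min\{\widehat{t'h}\ :\ t' \mbox{ a term of } g\}.
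\end{equation}
Indeed, a point of the graph of $\widehat{g^3}$ is a combination of at most three terms of $g$ with nonnegative weights of sum $3$, and one of the weights is at least $1$.

\subsection{The corank of the curve}

We identify $\RR^3/\RR(1,1,1)$ with the Euclidean plane $\sum w_i=0$, oriented so that $v_1,v_2,v_3$ go counterclockwise. As a substitute for balancing we use an expansive infinitesimal motion (cf.~\cite{CDR}) of the components of the complement of $\Gamma$.

\begin{lemma}\label{motion}
There is a bounded map $\Psi:\RR^2\to\RR^2$ whose image contains a neighbourhood of $0$, which is constant on each unbounded component of $\RR^2\setminus\Gamma$, and which satisfies
\begin{equation}\label{monotone}
\la\Psi(w)-\Psi(w'),w-w'\ra\ge0,
\end{equation}
with equality when the segment $[w,w']$ misses $\Gamma$.
\end{lemma}

{\bf Proof}. Let $J$ be the clockwise rotation by a right angle, and let $m_i=v_i+\frac43(v_{i+1}-v_i)$. Put $\Psi(w)=Jw$ inside the triangle, and $\Psi=Jm_i$ on the unbounded component $O_i$ adjacent to $[v_i,v_{i+1}]$. On $\Gamma$ take the limit from any adjacent component.

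When we leave the triangle at $w\in[v_i,v_{i+1}]$, the map jumps by $J(m_i-w)$. When we pass from $O_{i-1}$ to $O_i$, it jumps by $J(m_i-m_{i-1})=-7Je_i$, due to (\ref{balance}). In both cases the jump is a positive multiple of the normal pointing into the component entered. Since $\la Jx,x\ra=0$, this proves (\ref{monotone}) for generic segments. The remaining segments follow by taking limits. $\Box$

\begin{proposition}\label{curve}
$c_E(k)\ge\eps k$ for some $\eps>0$.
\end{proposition}

{\bf Proof}. Let $Z\subset A_k$ be determining. We first find $\varphi:A_k\to\RR$ such that for each $\alpha\notin Z$ some row $\rho$ of the Macaulay matrix attains $\min_\beta\{\rho_\beta+\varphi(\beta)\}$ only at $\alpha$. This is the usual duality \cite{AGG}, and we recall an argument. For $z\in\RR^{A_k\setminus Z}$, extended by $\infty$ on $Z$, let $Uz(\alpha)$ be the point of $[z(\alpha),z(\alpha)+1]$ nearest to
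$$\max_{\rho:\ \rho_\alpha<\infty}\ \min_{\beta\ne\alpha}\{\rho_\beta+z(\beta)-\rho_\alpha\}.$$
The operator $U$ is monotone and commutes with adding constants. The increasing sequence $U^j0$ converges to a solution, hence to $\infty$. So $U^m0\ge1$ for some $m$. Then $\varphi=\max_{0\le j<m}\{U^j0-j/m\}$ satisfies $U\varphi\ge\varphi+1/m$. It remains to give $\varphi$ a large finite value on $Z$.

Let $t_\alpha$ be the term with exponent $\alpha$ and coefficient $-\varphi(\alpha)$. For $\alpha\notin Z$, add a constant to the chosen row so that it contains $t_\alpha$. Let $g_\alpha$ be the rest of this row, with all coefficients lowered by a small constant. Then $t_\alpha>g_\alpha$ on $\Gamma$, and each term of $g_\alpha$ still exceeds the term $t_\beta$ with the same exponent. Put
$$p_\alpha=(t_\alpha\oplus g_\alpha)h\quad(\alpha\notin Z),\qquad p_\alpha=t_\alpha h\quad(\alpha\in Z),\qquad \Phi=\min_\alpha\widehat{p_\alpha}.$$
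The function $\Phi$ is finite exactly on the Newton polygon $\Omega$ of $\ell^kh$. We note that
\begin{equation}\label{hidden}
\Phi<\widehat{p_\alpha}\ \mbox{ on the $w$-face of $p_\alpha$, if } \alpha\notin Z,\ w\in\Gamma.
\end{equation}
Indeed, on this face $\widehat{p_\alpha}=\widehat{g_\alpha h}$, and by (\ref{cover}) each value of the latter exceeds the value of some $\widehat{t_\beta h}\ge\Phi$.

Cut $\Omega$ by the lines through the edges of all faces of all $p_\alpha$, and by the lines where two distinct linear pieces of the $\widehat{p_\alpha}$ agree. On each open region $R$ the function $\Phi$ is linear, with a gradient $-w_R$, and it coincides with some $\widehat{p_\alpha}$, $\alpha=\alpha(R)$. For an edge $e$ of this subdivision, let $R$ be an adjacent region from which the limit of $\Phi$ on $e$ is least. Let $\nu$ be its outer unit normal, and let $R'$ be the other adjacent region. Then $\Phi=\widehat{p_\alpha}$ on the open edge $e$, where $\alpha=\alpha(R)$. Put
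$$\sigma(e)=\la\Psi(w_R)-\Psi(w_{R'}),\nu\ra,$$
omitting $\Psi(w_{R'})$ if $e\subset\partial\Omega$. The flux of a constant vector through the boundary of a polygon is zero, so
\begin{equation}\label{flux}
\sum_e\sigma(e)\,\mbox{length}(e)=0.
\end{equation}

Suppose that $e$ is an inner edge across which $\Phi$ is continuous. Then $w_{R'}=w_R-t\nu$. If $t\le0$, then $\sigma(e)\le0$ by (\ref{monotone}). If $t>0$, then $e$ lies in the $w$-face of $p_\alpha$ for all $w\in[w_R,w_{R'}]$, because $\widehat{p_\alpha}\ge\Phi$. For $\alpha\notin Z$ this segment misses $\Gamma$ by (\ref{hidden}), so $\sigma(e)=0$.

Suppose now that $\Phi$ jumps across $e$, or that $e\subset\partial\Omega$. Then $e$ lies on the boundary of the Newton polygon of $p_\alpha$, and in its $w$-face for all $w=w_R-t\nu$, $t\ge0$. For $\alpha\notin Z$ this ray misses $\Gamma$, so $\Psi$ is constant on it. Letting $t\to\infty$ in (\ref{monotone}), we get $\la\Psi(w_R),\nu\ra\le\la\Psi(w'),\nu\ra$ for all $w'$. Hence $\sigma(e)\le0$ for an inner edge, and $\sigma(e)\le-\eps_0$ on $\partial\Omega$, where $\eps_0>0$ is a constant.

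Every edge for which we have obtained no bound lies on an edge of a face of $t_\alpha h$ with $\alpha\in Z$. Such edges have total length $O(|Z|)$, and $\sigma$ is bounded. The perimeter of $\Omega$ exceeds $k$, so (\ref{flux}) gives $\eps_0k\le O(|Z|)$. $\Box$

\subsection{Solutions with a sparse support}

The {\it support} of a function is the set where it is finite. A vector $w$ is a {\it subgradient} of $u$ at a point $\xi$ of the support if $u(\xi+x)\ge u(\xi)+\la w,x\ra-o(|x|)$.

\begin{lemma}\label{slide}
Let $u\not\equiv\infty$ be a lower semicontinuous function on the plane $\sum\xi_i=d$, bounded below by a linear function. Suppose that all its subgradients lie in $\Gamma$. If $p,q$ are forms of degree $d$ and $p\ge q$ on $\Gamma$, then $\min(u+\widehat p)\ge\min(u+\widehat q)$.
\end{lemma}

{\bf Proof}. For $\eps>0$ and $0\le t\le1$ put
$$\varphi_t(\xi)=\max_{\sum w_i=0}\{(1-t)q(w)+tp(w)-\eps|w|^2-\la w,\xi\ra\}.$$
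The maximizer $w$ is unique. So $\varphi_t(\xi)$ is continuously differentiable, with gradient $-w$ in $\xi$ and derivative $p(w)-q(w)$ in $t$. It grows quadratically in $\xi$. At a minimum of $u+\varphi_t$ the vector $w$ is a subgradient of $u$, so the derivative in $t$ is nonnegative there. Hence the Lipschitz function $t\mapsto\min(u+\varphi_t)$ is nondecreasing. As $\eps\to0$, the functions $\varphi_0,\varphi_1$ increase to $\widehat q,\widehat p$, and the minima converge by lower semicontinuity. $\Box$

\begin{proposition}\label{sparse}
There is $\theta>0$ with the following property. For every large $k$ there is a random solution $z\not\equiv\infty$ of $E$ on $A_k$ whose support contains any given point with probability $O(k^{-\theta})$.
\end{proposition}

{\bf Proof}. First we make one hole in the linear function $\la v_1,\xi\ra$. On the plane $\sum\xi_i=0$ we have $\la v_2-v_1,\xi\ra=5\xi_2+4\xi_3$ and $\la v_3-v_1,\xi\ra=\xi_2+5\xi_3$. Inside the open triangle
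$$T=\{5\xi_2+4\xi_3>0,\quad \xi_2+5\xi_3>0,\quad \xi_1>-1\}$$
replace $\la v_1,\xi\ra$ by $\la v_2,\xi\ra$ where $\xi_2\le0$, by $\la v_3,\xi\ra$ where $\xi_3\le0$, and by $\infty$ elsewhere. This increases the function and keeps it lower semicontinuous.

All subgradients of the new function lie in $\Gamma$. At a vertex of $T$ the only possible subgradient is $v_1$. On the three sides of $T$ the subgradients lie in $[v_1,v_2]$, $[v_1,v_3]$ and $v_1+\RR_{\ge0}e_1$, respectively. On the segment $T\cap\{\xi_i=0\}$, $i=2,3$, they lie in $v_i+\RR_{\ge0}e_i$. By translation, scaling and cyclic symmetry, we can make such a hole inside any square on which a function is linear with a gradient $v_i$. Call such a square {\it pure}.

Fix a large integer $L$, and choose $j$ with $k/(2L)<L^j\le k/2$. Start with the function $\la v_1,\xi\ra$ on the plane $\sum\xi_i=k+\deg h$, and with a grid of squares of side $L^j$. Repeat $j$ times the following step. Make a hole well inside each pure square, of a fixed relative size and position, and then cut every square into $L^2$ equal squares. Let $u$ be the resulting function.

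Call a square {\it mixed} if it is not pure and its interior meets the support. Its interior meets the five segments of one hole only. Let $P_m$ and $M_m$ count the pure and the mixed squares inside an initial square after $m$ steps. There are constants $0<\eta\le1/2$ and $C$, independent of large $L$, such that
$$P_{m+1}\le(1-\eta)L^2P_m+L^2M_m,\qquad M_{m+1}\le CL(P_m+M_m).$$
For large $L$ this gives $P_{m+1}+2M_{m+1}\le L^{2-\theta}(P_m+2M_m)$, where $L^{-\theta}=1-\eta/2$. Hence the support of $u$ is covered by a periodic set of unit squares of density $O(k^{-\theta})$.

Translate $u$ by a uniformly random vector of an initial square, and put $z(\alpha)=\min(u+\widehat{x^\alpha h})$, where $x^\alpha$ is the monomial with exponent $\alpha$. By Lemma~\ref{slide} and (\ref{cover}) we have $t*z\ge f_t*z$ for all $f\in E$ and all $t$. So $z$ satisfies $E$. The value $z(\alpha)$ is finite iff the Newton polygon of $x^\alpha h$ meets the support of $u$, which has probability $O(k^{-\theta})$. Finally $z\not\equiv\infty$, since $u$ is finite on the lines of the initial grid. $\Box$

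\begin{theorem}\label{lower}
$\gamma(S)\ge1+\theta$.
\end{theorem}

{\bf Proof}. Let $Z\subset A_k\times A_k$ and $|Z|\le\eps'k^{1+\theta}$ with a small constant $\eps'$. By Propositions~\ref{curve} and~\ref{sparse}, there is a solution $z'\not\equiv\infty$ of $E$ such that fewer than $c_E(k)$ points $(\alpha,\alpha')\in Z$ have $z'(\alpha')<\infty$. Take a solution $z\not\equiv\infty$ of $E$ which is infinite at the first coordinates of these points. Then $z(\alpha)+z'(\alpha')$ satisfies $F$, is infinite on $Z$, and is not identically infinite. $\Box$

\section{The square of an unbalanced curve: an upper bound}\label{five}

Let $\Delta=\{\xi\in\RR^3_{\ge0}:\sum\xi_i=1\}$. A {\it block of size $s$} is a product of two triangles in the plane of $\Delta$, each homothetic to $\Delta$ with ratio $s>0$. We will show that, in a scaling limit, $\Delta\times\Delta$ is determined by fewer than $s^{-2}$ blocks of size $s$. Then we iterate this saving.

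\begin{definition}\label{limit}
A profile is a convex piecewise linear function on a compact convex polygon in $\Delta$ (possibly a segment or a point), extended by $\infty$. For a profile $q$ put $q^*(w)=\min_\xi\{\la w,\xi\ra+q(\xi)\}$. A lower semicontinuous function $u:\Delta\to\TT$ is a limit solution if, for all $\xi\in\Delta$, $a\in\RR$ and profiles $q$,
$$\la w,\xi\ra+a\ge q^*(w)\ \mbox{ for all } w\in\Gamma\quad\Longrightarrow\quad u(\xi)+a\ge\min(u+q).$$
A lower semicontinuous function on $\Delta\times\Delta$ is a limit solution if it is one in each argument.
\end{definition}

\subsection{Minima of limit solutions on a triangle}

Put $\lambda=4/21$, $\mu=1/21$, $a_i(\xi)=\la v_{i+1}-v_i,\xi\ra$ and $b_i(\xi)=\la v_{i-1}-v_i,\xi\ra$. By (\ref{balance}),
\begin{equation}\label{height}
\lambda a_i+\mu b_i=1/3-\xi_i\quad\mbox{on }\Delta.
\end{equation}
Let $\varphi(\xi)=\max_i\{\tau_i-\la v_i,\xi\ra\}$, where the differences of the numbers $\tau_i$ are sufficiently small. The $i$-th term is the only maximal one on the cell
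$$D_i=\{\xi\in\Delta\ :\ a_i(\xi)>\tau_{i+1}-\tau_i,\ \ b_i(\xi)>\tau_{i-1}-\tau_i\}.$$
The closures of the three cells meet at a point $o$ near the center of $\Delta$. Let $T_i\subset\Delta$ be the union of the {\it bar} $\{\xi_i=3/10\}$ and the {\it stem} $\{\xi_i\le3/10,\ \xi_{i+1}=\xi_{i-1}\}$. On the stem $a_i,b_i\ge1/10$, so the stem lies in $D_i$. The part of the bar in $D_i$ stays away from $\partial\Delta$.

In this subsection $u\not\equiv\infty$ is a limit solution on $\Delta$, and $M$ is the set where $u+\varphi$ attains its minimum. We use twice the fact that a positive piecewise linear function on a closed polyhedral set has a positive infimum.

\begin{lemma}\label{side}
For $0<t<1$ the function $u+t\varphi$ attains its minimum only on $\partial\Delta$.
\end{lemma}

{\bf Proof}. An interior point $\xi$ can minimize $\la w,\cdot\ra+t\varphi$ only for $w$ in the triangle with the vertices $tv_i$. This triangle misses $\Gamma$. So $\la w,\xi\ra+t\varphi(\xi)-\delta\ge(t\varphi)^*(w)$ on $\Gamma$ for some $\delta>0$. By Definition~\ref{limit}, $u(\xi)+t\varphi(\xi)\ge\min(u+t\varphi)+\delta$. $\Box$

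\begin{lemma}\label{hull}
Let $\xi\in M\cap D_i$, and let $Q\subset D_i$ be a compact convex polygon or a segment. Suppose that each of the three functions $a_i$, $b_i$ and the $i$-th coordinate takes, somewhere on $Q$, a value not exceeding its value at $\xi$. Then $M$ meets $Q$.
\end{lemma}

{\bf Proof}. Let $i=1$. Let $q$ be the largest convex function not exceeding $\varphi$ on $Q$ and $\varphi+\delta$ on $\Delta$. We claim that for small $\delta>0$
\begin{equation}\label{test}
\la w,\xi\ra+\varphi(\xi)\ge q^*(w),\qquad w\in\Gamma.
\end{equation}
On the two sides and the ray issuing from $v_1$ this follows from the assumption on $Q$. On the other three edges of $\Gamma$ we have $w_1-w_2\le1$ and $w_1-w_3\le-1$. On the other hand, $\xi$ minimizes $\la w,\cdot\ra+\varphi$ only if $w=v_1+\sum_{j:\,\xi_j=0}t_je_j$ with $t_j\ge0$. Since $\xi_2>0$ or $\xi_3>0$, such $w$ has $w_1-w_2\ge2$ or $w_1-w_3\ge3$. So on those three edges $\la w,\xi\ra+\varphi(\xi)\ge\varphi^*(w)+\delta$ for some $\delta>0$. This proves (\ref{test}).

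Hence $\min(u+\varphi)\ge\min(u+q)$. But $q\ge\varphi$, with equality only on $Q$. $\Box$

\begin{lemma}\label{tee}
If $M$ meets $D_i$, then $M$ meets $D_i\cap T_i$.
\end{lemma}

{\bf Proof}. Suppose the contrary. Choose $o'\in D_i$ near $o$ such that the compact set $D'=\Delta\cap\{a_i\ge a_i(o'),\ b_i\ge b_i(o')\}\subset D_i$ meets $M$ and contains the stem. Take $\xi\in M\cap D'$ with the largest $\xi_i$. If $\xi_i\ge3/10$, let $Q$ be the intersection of $D'$ with the bar. Otherwise let $Q$ be the segment from $o'$ to the point of the stem with $i$-th coordinate $\xi_i$. In both cases $Q$ misses $M$ and satisfies the assumptions of Lemma~\ref{hull}, a contradiction. $\Box$ \vspace{2mm}

We measure length by $\lambda|da_i|=\mu|db_i|$ on the bar and by $|d\xi_i|$ on the stem. By (\ref{height}), for small $x,y$,
\begin{equation}\label{length}
\mbox{length}(T_i\cap\{a_i>x,\ b_i>y\})=1/3-\lambda x-\mu y.
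\end{equation}
To a segment $I$ of length $s$ in the bar or in the stem we assign a triangle $\Delta_I$ homothetic to $\Delta$ with ratio $s$. We specify it by its vertex with the largest $i$-th coordinate. For the stem, this vertex is the end of $I$ with the larger $\xi_i$. For the bar, it is the point where $a_i=\min_Ia_i$ and $b_i=\min_Ib_i$; there $\xi_i=3/10+s$ by (\ref{height}). Lemma~\ref{hull} gives:
\begin{equation}\label{small}
\mbox{if } I\cup\Delta_I\subset D_i \mbox{ and } M \mbox{ meets } I, \mbox{ then } M \mbox{ meets } \Delta_I.
\end{equation}

\subsection{A saving on the product of two triangles}

By (\ref{length}), the sets $T_i\cap D_i$ have total length $1$ for any choice of the $\tau_i$. On the product one can do better, because $\lambda\ne\mu$.

\begin{proposition}\label{saving}
There are $s\in(0,1)$ and $N_0<s^{-2}$ blocks of size $s$ such that the only limit solution on $\Delta\times\Delta$ which is infinite on these blocks is $u\equiv\infty$.
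\end{proposition}

{\bf Proof}. Fix a small $\eps>0$. Let $\tau_{ii}=\eps$, let $\tau_{ij}=0$ for $i\ne j$, and put
$$\Phi(\xi,\eta)=\max_{i,j}\{\tau_{ij}-\la v_i,\xi\ra-\la v_j,\eta\ra\}.$$
Let $D_{ij}$ be the set where the term $(i,j)$ is the only maximal one, and let $W_{ij}=D_{ij}\cap(T_i\times T_j)$. When one argument is fixed, $\Phi$ becomes a function $\varphi$ of the previous subsection, and each nonempty slice of $D_{ij}$ is one of its cells.

We compute the total area of the $W_{ij}$. Write $a,b$ for $a_i(\xi),b_i(\xi)$, and $a',b'$ for $a_j(\eta),b_j(\eta)$. The set $D_{ii}$ is given by
$$a,b,a',b'>-\eps,\qquad a+a'>0,\quad b+b'>0,\quad a+b'>-\eps,\quad b+a'>-\eps.$$
The last four inequalities cut four corners off the product of the bars. So by (\ref{length})
$$\mbox{area}(W_{ii})=\left(\tfrac13+(\lambda+\mu)\eps\right)^2-(2\lambda^2+2\mu^2+\lambda\mu)\eps^2.$$
The set $D_{i,i+1}$ is given by $a,b'>\eps$, $b,a'>0$ and $b+a'>\eps$, and the set $D_{i+1,i}$ is symmetric to it. Thus for $i\ne j$
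$$\mbox{area}(W_{ij})=\left(\tfrac13-\lambda\eps\right)\left(\tfrac13-\mu\eps\right)-\tfrac12\lambda\mu\eps^2.$$
Adding up, we obtain
\begin{equation}\label{area}
\sum_{i,j}\mbox{area}(W_{ij})=1-3(\lambda-\mu)^2\eps^2<1.
\end{equation}

Cut the bars and the stems into segments of a small length $s$, with $3/(10s)$ an integer. (A remainder at an end of a bar is irrelevant.) Consider the squares $I\times I'\subset T_i\times T_j$ which meet $W_{ij}$. If $(I\cup\Delta_I)\times(I'\cup\Delta_{I'})\subset D_{ij}$, we take the block $\Delta_I\times\Delta_{I'}$. The functions $a_i,b_i$ are nonconstant on the bar and on the stem. So the remaining squares lie within $O(s)$ of finitely many segments, and we cover them by $O(1/s)$ blocks. The functions $a_i,b_i$ are also nonconstant on each side of $\Delta$. So $(\partial\Delta\times\partial\Delta)\setminus\bigcup D_{ij}$ is a finite union of segments and points, and we cover it by $O(1/s)$ blocks too. By (\ref{area}), for small $s$ the total number of blocks is less than $s^{-2}$.

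Suppose that a limit solution $u\not\equiv\infty$ is infinite on all these blocks. Let $M$ be the set where $u+\Phi$ is minimal. By Lemma~\ref{side}, the minima of $u+t\Phi$ lie on $\partial\Delta\times\partial\Delta$ for $0<t<1$. Letting $t\to1$, we find a point of $M$ there. It is not in a block, so it lies in some $D_{ij}$. Applying Lemma~\ref{tee} in the first argument and then in the second, we find a point of $M$ in $W_{ij}$. It lies in a square $I\times I'$ of the first kind. Applying (\ref{small}) in each argument, we find a point of $M$ in the block $\Delta_I\times\Delta_{I'}$. This is a contradiction. $\Box$

\subsection{Returning to the Macaulay matrix}

We pass to the limit as one does for monotone difference schemes \cite{BS}.

\begin{theorem}\label{upper}
$\gamma(S)<2$.
\end{theorem}

{\bf Proof}. Choose $s<s'<1$ with $N_0s'^2<1$. For large $k$ choose $N_0$ translates of $A_{\lfloor s'k\rfloor}\times A_{\lfloor s'k\rfloor}$ inside $A_k\times A_k$ which contain all lattice points $(\alpha,\alpha')$ with $(\alpha,\alpha')/k$ in a fixed neighbourhood of the blocks. Let $Z_k$ be the union of least determining sets of these translates.

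We claim that there is $\beta\in\ZZ^3_{\ge0}$ such that, for all large $k$, every solution which is infinite on $Z_k$ is infinite on $(\beta+A_{k-|\beta|})^2$. Granting this, Lemma~\ref{basic}~iii) and (\ref{boundary}) give
$$c_F(k)\le N_0\,c_F(\lfloor s'k\rfloor)+O(k).$$
Hence $\gamma(S)\le\max\{1,\ \log N_0/\log(1/s')\}<2$.

Suppose that the claim is false. Enumerate the pairs $(P,Q)$ of ternary forms of equal degree with rational coefficients such that $P\ge Q$ on $\Gamma$. Let $h_m$ be the product of the multipliers given by Lemma~\ref{positive}, for the system $E$, for the first $m$ pairs. Taking for $\beta$ an exponent of $h_m$, we find $k_m\ge m(1+\deg h_m)$ and a solution, infinite on $Z_{k_m}$, whose convolution $y_m$ with $h_m$ in both arguments is not identically infinite. Put $l_m=k_m-\deg h_m$. Define $u_m$ on $\Delta\times\Delta$ by
$$u_m(\alpha/l_m,\alpha'/l_m)=(y_m(\alpha,\alpha')-\min y_m)/l_m,$$
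and by $\infty$ at all other points. Let $u(x)=\liminf_{m\to\infty,\ x'\to x}u_m(x')$. This function is lower semicontinuous, is infinite on the blocks, and has minimum $0$. By Proposition~\ref{saving} it suffices to show that $u$ is a limit solution.

By symmetry we treat the first argument. Let $\xi,a,q$ satisfy the premise in Definition~\ref{limit}, and let $u(\xi,\eta)<\infty$. Fix $\delta>0$. Let $p_\delta$ be the constant $(1-\delta)a$ on $(1-\delta)\xi+\delta\Delta$, which is a neighbourhood of $\xi$ in $\Delta$. Let $q_\delta$ be the profile with the epigraph $(1-\delta)\,\mbox{epi}\,q+\delta(\Delta\times\RR_{\ge0})$. Then $p_\delta^*\ge q_\delta^*$ on $\Gamma$. Choose profiles $p'\ge p_\delta$ and $q'\le q_\delta$ with rational data as follows: $p'$ is a constant $a+O(\delta)$ on a triangle which is a neighbourhood of $\xi$ in $\Delta$, and $\mbox{epi}\,q'$ lies within $O(\delta)$ of $\mbox{epi}\,q$. Scaling their graphs by a common denominator $d$, we obtain $\widehat P,\widehat Q$ for one of our pairs $(P,Q)$, of degree $d$.

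Along a subsequence of $m$, choose $(\alpha,\alpha')$ such that $(\alpha,\alpha')/l_m\to(\xi,\eta)$ and the values of $u_m$ at these points tend to $u(\xi,\eta)$. Write $l=l_m$, $y=y_m(\cdot,\alpha')$ and $N=\lfloor l/d\rfloor-3$. For large $m$ we have $P*y\ge Q*y$, and so
$$(P^N\ell^{\,l-Nd})*y\ \ge\ (Q^N\ell^{\,l-Nd})*y.$$
Write $\alpha$ as a nonnegative combination of the three vertices of the Newton polygon of $P$, and round the weights down. We see that $\alpha$ is an exponent of $P^N\ell^{\,l-Nd}$, with a coefficient at most $l(a+O(\delta))+O(1)$. Each point (exponent, coefficient) of $Q^N\ell^{\,l-Nd}$, divided by $l$, lies within $O(1/l)$ of $\mbox{epi}\,q'$. Now subtract $\min y_m$, divide by $l$, let $m\to\infty$, and then let $\delta\to0$. By lower semicontinuity we obtain $u(\xi,\eta)+a\ge\min(u(\cdot,\eta)+q)$, as required. $\Box$ \vspace{2mm}

Theorems~\ref{lower} and~\ref{upper} together prove Theorem~\ref{C}.

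\begin{remark}
Adding a variable which occurs in no form replaces $c_F(k)$ by $\sum_{j\le k}c_F(j)$. So for every $q\ge2$ there is a prevariety $V$ of dimension $q$ with $q-1<\gamma(V)<q$.
\end{remark}

\end{document}
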